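\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Self-Decomposability, Measurements and the Lindblad Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distler and Paban extended von Neumann's formula to detectors of finite resolution. They found that the state obeys a Lindblad equation during the measurement if the detector is Gaussian and the observable is switched on linearly and monotonically, and asked what happens for other detectors and other interpolations. We show that a measurement of position, or of any observable whose spectrum contains arbitrarily long intervals, admits a Lindblad interpolation if and only if the distribution of the kicks delivered by the detector is self-decomposable. The necessity holds for all continuous interpolations, including nonlinear and noncommuting ones, and uses only that trace distances do not increase. In particular, a compactly supported acceptance function never works. If the kicks have all exponential moments, we show further that only the monotone linear interpolations can work. No single exponential moment suffices for that conclusion.
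\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{DP17}, building on \cite{DP12}, Distler and Paban wrote down the state produced by measuring an observable $A$ with a detector whose acceptance function is $|f(l)|^2$. Replacing $A$ by a family $A_t$, which starts at a constant and ends at $A$, gives a model for the state \emph{during} the measurement. Weinberg \cite{Weinberg} had argued that this evolution should obey a Lindblad equation \cite{Lindblad,GKS}. The main result of \cite{DP17} is that it does when $f$ is Gaussian and $A_t$ is linear in $A$ with a monotone coefficient. Non-Gaussian $f$ and nonlinear $A_t$ were left open. Here we allow both at once, and we also drop the assumption $[A_t,A]=0$.

The closest later work concerns dephasing in a fixed basis. Lonigro and Chru\'sci\'nski \cite{LC}, in finite dimensions, and Marcantoni and Merkli \cite{MM1,MM2}, also for continuous spectra, showed that such an evolution is divisible into completely positive maps exactly when the quotient of the decoherence functions at two times is a positive kernel. For a \emph{linear} interpolation it is a short step from their criterion, via Bochner's theorem, to L\'evy's notion of a self-decomposable distribution. That is the easy case. The difficulty is that a general interpolation may rotate its eigenbasis and move each eigenvalue along a path of its own, and one might expect this freedom to rescue many more detectors. Our main result is that it rescues none.

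In \S\ref{sec:cp} we show that the eigenbasis cannot rotate, and characterize the allowed interpolations. In \S\ref{sec:lindblad} we determine the detectors for which there is one, and give their Lindblad equation. Its generator is of the random-kick type studied by Holevo and Vacchini \cite{Holevo,Vacchini}. As an application, in \S\ref{sec:nonlinear} we list \emph{all} the allowed interpolations for a class of detectors that includes the Gaussian, and exhibit a nonlinear one just outside that class. The longer proofs are in the appendices.

\section{Measuring with a General Detector}

Let $A$ be self-adjoint on a separable Hilbert space, with spectrum $\Sigma$, and let $f\in L^2(\R)$ have norm one. We need neither smoothness of $f$ nor a finite variance. Put
\begin{equation}
\hat f(k)=\frac1{\sqrt{2\pi}}\int e^{ikl}f(l)\,dl,\qquad \mu(dk)=|\hat f(k)|^2dk .
\end{equation}
By Plancherel's theorem, the post-measurement state of \cite{DP17} is
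\begin{equation}\label{channel}
\Phi_A(\rho)=\int f(l-A)\,\rho\, f(l-A)^\dagger\,dl=\int e^{ikA}\rho\, e^{-ikA}\,\mu(dk).
\end{equation}
When $A$ is position, $\mu$ is the distribution of the momentum transferred to the particle, so we call it the \emph{kick distribution}. In the spectral representation of $A$, the map $\Phi_A$ multiplies $\rho(x,y)$ by $\varphi(x-y)$, where
\begin{equation}\label{phi}
\varphi(u)=\int e^{iku}\mu(dk)=\int f(l-u)\overline{f(l)}\,dl .
\end{equation}
Since $\mu$ has a density, $|\varphi(u)|<1$ for $u\ne0$ and $\varphi(u)\to0$ at infinity. Hence
\begin{equation}\label{detect}
|\varphi(u_n)|\to1\quad\Longleftrightarrow\quad u_n\to0 .
\end{equation}

An \emph{interpolation} is any family of self-adjoint operators $A_t$, $0\le t\le1$, such that $A_0$ is a constant, $A_1=A$, and $t\mapsto e^{ikA_t}$ is strongly continuous for each $k$. It is \emph{monotone linear} if
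\begin{equation}\label{linear}
A_t=\lambda(t)+\epsilon(t)A,\qquad \epsilon\ \text{nondecreasing},\quad\epsilon(0)=0,\quad\epsilon(1)=1 ,
\end{equation}
with $\lambda,\epsilon$ continuous. Writing $\Phi_t=\Phi_{A_t}$, the state during the measurement is
\begin{equation}\label{evol}
\rho(t)=e^{-iHt}\,\Phi_t(\rho(0))\,e^{iHt}.
\end{equation}
We call the interpolation
\begin{itemize}
\item \emph{divisible} if, for all $s\le t$, there is a completely positive trace-preserving map $\Lambda_{t,s}$ with $\Phi_t=\Lambda_{t,s}\Phi_s$;
\item \emph{contractive} if $\|\Phi_t(X)\|_1$ is nonincreasing in $t$ for every Hermitian trace-class $X$.
\end{itemize}
Neither property depends on $H$. The first is Weinberg's requirement, as formulated in \cite{DP17}. The second says that two states, with any prior probabilities, never become easier to tell apart \cite{CKR,WVB}. A Lindblad equation implies divisibility, and divisibility implies contractivity. Our negative results assume only contractivity.

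\section{Negative Kernels and Self-Decomposable Distributions}

We pause to recall some standard facts \cite{BCR,Sato}. A Hermitian kernel $K(x,y)$ is \emph{positive} if all its finite matrices are positive semidefinite. It is \emph{conditionally negative} (CN) if
\[
\sum_{x,y}\overline{c_x}\,c_y\,K(x,y)\le0\qquad\text{for all finitely supported $c$ with }\sum_xc_x=0 .
\]
A function $\chi(u)$ is CN if the kernel $\chi(x-y)$ is. Suppose that $K$ vanishes on the diagonal.
\begin{itemize}
\item For any fixed $x_0$, $K$ is CN if and only if the following kernel is positive:
\begin{equation}\label{gram}
G(x,y)=K(x,x_0)+K(x_0,y)-K(x,y).
\end{equation}
\item $K$ is CN if and only if $e^{-sK(x,y)}$ is positive for all $s>0$ (Schoenberg).
\item If $K$ is CN, then $\Re K\ge0$ and $\sqrt{\Re K}$ obeys the triangle inequality.
\end{itemize}
The continuous CN functions vanishing at $0$ are given by the L\'evy--Khintchine formula,
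\begin{equation}\label{LK}
\chi(u)=-ibu+\tfrac12\Gamma u^2+\int\left(1-e^{iku}+iku\,1_{|k|\le1}\right)n(dk),
\end{equation}
with $b\in\R$, $\Gamma\ge0$, and $n$ a positive measure on $\R\setminus\{0\}$ that integrates $\min(1,k^2)$.

Where $\varphi$ has no zeros, we write $\varphi=e^{-\psi}$ with $\psi$ continuous and $\psi(0)=0$. The distribution $\mu$ is \emph{infinitely divisible} if $\varphi$ has no real zeros and $\psi$ is CN. It is \emph{self-decomposable} if, for each $0<\epsilon<1$, there is a probability measure $\mu_\epsilon$ with
\begin{equation}\label{SD}
\varphi(u)=\varphi(\epsilon u)\int e^{iku}\mu_\epsilon(dk).
\end{equation}
By the theorems of Schoenberg and Bochner, \eqref{SD} holds if $\psi(u)-\psi(\epsilon u)$ is CN. A self-decomposable distribution is infinitely divisible, and moreover \cite{Wolfe,JV}, \cite[\S17]{Sato}
\begin{equation}\label{BDLP}
\psi(u)=\int_0^1\chi(su)\,\frac{ds}{s}
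\end{equation}
for some $\chi$ of the form \eqref{LK}. Thus $\chi(u)=u\psi'(u)$ for $u\neq0$. Conversely, \eqref{BDLP} implies \eqref{SD}.

\section{Complete Positivity: the General Interpolation}\label{sec:cp}

\begin{theorem}\label{thm:criterion}
Every contractive interpolation has the form $A_t=a_t(A)$, with $a_t(x)$ jointly continuous on $[0,1]\times\Sigma$. If $\varphi$ has no real zeros, then an interpolation is contractive if and only if it is divisible, and this happens if and only if it has that form and
\begin{equation}\label{criterion}
\psi\bigl(a_t(x)-a_t(y)\bigr)-\psi\bigl(a_s(x)-a_s(y)\bigr)\quad\text{is CN on $\Sigma$ for all $s\le t$.}
\end{equation}
\end{theorem}

So the hypothesis $[A_t,A]=0$ of \cite{DP17} is a consequence of the Lindblad equation. Once it is known, \eqref{criterion} is a logarithmic version of the criterion of \cite{LC,MM2}.

The proof goes through finite subsets of the spectrum. Given a finite set $F\subset\R$ and continuous real functions $t\mapsto a_t(x)$, $x\in F$, form the matrices
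\[
\varphi_t(x,y)=\varphi\bigl(a_t(x)-a_t(y)\bigr).
\]
We call $a$ a \emph{contractive path on $F$} if $a_0$ is constant, $a_1(x)=x$, and the entrywise product $\varphi_t\circ X$ has nonincreasing trace norm for every Hermitian matrix $X$. Fix $\delta_0>0$ such that $|\varphi|\ge\frac12$ on $[-\delta_0,\delta_0]$. The following lemmas are proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:commute}
A contractive interpolation has the form $A_t=a_t(A)$ with $a$ jointly continuous, and $a$ restricts to a contractive path on every finite subset of $\Sigma$.
\end{lemma}

\begin{lemma}\label{lem:path}
Consider a contractive path on $F$.
\begin{itemize}
\item[(i)] If adjacent points of $F$ are at most $\delta_0$ apart, then no $\varphi_t$ has a zero entry.
\item[(ii)] If no $\varphi_t$ has a zero entry, then the kernel in \eqref{criterion} is CN on $F$ for all $s\le t$.
\end{itemize}
\end{lemma}

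\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The lemmas show that contractivity implies the stated conditions. Conversely, let $K$ be the kernel in \eqref{criterion}. Then $e^{-K}$ is continuous and positive, with unit diagonal. So $e^{-K(x,y)}=\sum_jq_j(x)\overline{q_j(y)}$ for countably many continuous $q_j$ with $\sum_j|q_j|^2=1$. The map
\[
\Lambda_{t,s}(\rho)=\sum_jq_j(A)\,\rho\,q_j(A)^\dagger
\]
is completely positive and trace-preserving. It multiplies $\rho(x,y)$ by $\varphi_t(x,y)/\varphi_s(x,y)$, so $\Lambda_{t,s}\Phi_s=\Phi_t$.
\end{proof}

\section{The Lindblad Equation}\label{sec:lindblad}

Which detectors admit \emph{some} interpolation satisfying \eqref{criterion}?

\begin{theorem}\label{thm:main}
For any normalized $f\in L^2(\R)$, the following are equivalent.
\begin{itemize}
\item[(a)] The kick distribution $\mu$ is self-decomposable.
\item[(b)] Every monotone linear interpolation of every observable is divisible.
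\item[(c)] At least one observable whose spectrum contains arbitrarily long intervals has a contractive interpolation.
\item[(d)] Every finite Hermitian matrix has a contractive interpolation.
\end{itemize}
\end{theorem}

Thus, if $\mu$ is not self-decomposable, no interpolation of position, momentum or kinetic energy satisfies a Lindblad equation. By (d), the failure also occurs for some finite-level system.

\begin{proof}
Assume (a), and let $s\le t$. If $\epsilon(s)=\epsilon(t)$, take $\Lambda_{t,s}$ to be the identity. Otherwise, put $\mu_0=\mu$ and use \eqref{SD} to see that
\[
\Lambda_{t,s}(\rho)=\int e^{ik\epsilon(t)A}\rho\,e^{-ik\epsilon(t)A}\,\mu_{\epsilon(s)/\epsilon(t)}(dk)
\]
satisfies $\Lambda_{t,s}\Phi_s=\Phi_t$. This gives (b), which implies (c) and (d).

By Lemma \ref{lem:commute}, either (c) or (d) implies that every finite subset of $\R$ carries a contractive path. In case (c), we first translate the set into $\Sigma$. In Appendix \ref{app:B} we show that the existence of these paths implies (a).
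\end{proof}

The idea of Appendix \ref{app:B} is as follows. Near $t=1$, the paths produce a vector field $v$ on the line for which $\psi'(x-y)\bigl(v(x)-v(y)\bigr)$ is CN. What we need is the field $v(x)=x$. Unless $\mu$ is a Cauchy distribution, we prove a Harnack inequality, which prevents the growth of $v$ from concentrating anywhere. A fixed-point argument then lets us take $v$ linear or exponential, and the exponential case implies the linear one.

When (a) holds, the generator is explicit. Take \eqref{linear} with $\epsilon$ continuously differentiable. By \eqref{BDLP}, wherever $\epsilon>0$,
\[
\partial_t\varphi(\epsilon u)=-\frac{\dot\epsilon}{\epsilon}\,\chi(\epsilon u)\,\varphi(\epsilon u).
\]
Put $B=\epsilon(t)\,e^{-iHt}Ae^{iHt}$ and $D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. Inserting \eqref{LK}, we find that \eqref{evol} obeys the Lindblad equation
\begin{equation}\label{lindblad}
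\dot\rho=-i[H,\rho]+\frac{\dot\epsilon}{\epsilon}\left\{ib[B,\rho]+\Gamma D[B]\rho+\int\Bigl(D[e^{ikB}]\rho-ik1_{|k|\le1}[B,\rho]\Bigr)n(dk)\right\}.
\end{equation}
For bounded $A$ and $H$ this holds in trace norm. In general it holds in the interaction picture, on the dense set of states supported in a bounded spectral interval of $A$.

Here are some examples.
\begin{itemize}
\item For the Gaussian of resolution $\sigma_A$, we have $\varphi=e^{-u^2/8\sigma_A^2}$. Then $b=0$, $n=0$ and $\Gamma=1/2\sigma_A^2$, and \eqref{lindblad} is the equation of \cite{DP17}.

\item For $f=2^{-1/2}\operatorname{sech}l$, we have $\varphi=u/\sinh u$ and $\chi=u\coth u-1$. This is CN because
\begin{equation}\label{coth}
u\coth u=1+\sum_{j\ge1}\left(2-\frac{2\pi^2j^2}{u^2+\pi^2j^2}\right)
\end{equation}
and each Lorentzian has a positive Fourier transform. So this detector obeys \eqref{lindblad}.

\item For $f=\sqrt{2/\pi}\,(1+l^2)^{-1}$, we have
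\begin{equation}\label{lorentz}
\mu(dk)=e^{-2|k|}dk,\qquad\varphi=\frac4{4+u^2},\qquad\chi=2(1-\varphi).
\end{equation}
Equation \eqref{lindblad} becomes $\dot\rho=-i[H,\rho]+2(\dot\epsilon/\epsilon)\bigl(\Phi_B(\rho)-\rho\bigr)$.

\item If $f$ has compact support, like the bump function of \cite{DP17}, then $\varphi$ has zeros, and (a)--(d) all fail. They fail more generally if $\int e^{\kappa l^2}|f|^2dl<\infty$ for every $\kappa$. Indeed, \eqref{phi} and $l^2+(l-u)^2\ge u^2/2$ then give $|\varphi(u)|\le C_\kappa e^{-\kappa u^2/4}$ for every $\kappa$, whereas \eqref{LK} allows $\psi$ to grow only quadratically.

\item Let $\varphi=\exp(-\frac12u^2+\cos u-1)$, with $\hat f$ the square root of the corresponding density. The final map $\Phi_A$ is the exponential of the Lindblad generator $D[A]+\frac12D[e^{iA}]+\frac12D[e^{-iA}]$. But $u\psi'=u^2+u\sin u$ is not of the form \eqref{LK}, since its Fourier transform is not a measure near $k=\pm1$. So (a)--(d) fail. Infinite divisibility is not enough.
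\end{itemize}

Some assumption on the spectrum is needed in (c). For a single qubit, the linear interpolation is divisible as soon as $|\varphi|$ decreases between $0$ and the level spacing.

\section{Application: Nonlinear Interpolations}\label{sec:nonlinear}

Nonlinear interpolations do not enlarge the class of detectors. If the kicks decay fast enough, they do not occur at all.

\begin{theorem}\label{thm:rigid}
Suppose that $\int e^{r|k|}\mu(dk)<\infty$ for every $r$, and that $\Sigma$ has a finite accumulation point. Then an interpolation is contractive if and only if $\mu$ is self-decomposable and the interpolation is monotone linear. For Gaussian $f$, the same is true of every nonconstant $A$.
\end{theorem}

In particular, the sufficient condition of \cite{DP17} is also necessary for their detector. This case is quick. For real $c_x$ with sum zero,
\[
\sum_{x,y}c_xc_y\bigl(a_t(x)-a_t(y)\bigr)^2=-2\Bigl(\sum_xc_xa_t(x)\Bigr)^2 .
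\]
So \eqref{criterion} says that $|\sum c_xa_t(x)|$ is nondecreasing. If also $\sum c_xx=0$, it vanishes at $t=1$, and hence for all $t$. Applying this to triples of points gives $a_t(x)=\lambda(t)+\epsilon(t)x$. Pairs of points show that $|\epsilon|$ is nondecreasing, and then so is $\epsilon$, by continuity. The general case is proved in Appendix \ref{app:C}.

The moment assumption cannot be replaced by the same assumption for any fixed $r$. Consider the detector \eqref{lorentz}, and define $a_t$ by
\begin{equation}\label{flow}
t\,\partial_ta_t(x)=v\bigl(a_t(x)\bigr),\qquad a_1(x)=x,\qquad v(x)=x+\tfrac13\sin x .
\end{equation}
Since $|a_t(x)|\le t^{2/3}|x|$, this extends continuously by $a_0=0$. It gives an interpolation of the position operator, which is nonlinear because $v$ is. To verify \eqref{criterion}, it suffices to show that
\[
K(x,y)=\psi'(x-y)\bigl(v(x)-v(y)\bigr)
\]
is CN, since $t\,\partial_t\psi(a_t(x)-a_t(y))=K(a_t(x),a_t(y))$. Here
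\[
\psi'(u)=-i\int\operatorname{sgn}(k)\,e^{-2|k|}e^{iku}\,dk .
\]
Let $\sum c_x=0$, and put $\hat c(k)=\sum c_xe^{-ikx}$ and $I=\int e^{-2|k|}|\hat c(k)|^2dk$. By \eqref{lorentz}, the linear term in $v$ contributes $-2I$ to $\sum\overline{c_x}c_yK(x,y)$. The sine term contributes at most
\[
\frac13\int e^{-2|k|}\,|\hat c(k)|\,\bigl(|\hat c(k+1)|+|\hat c(k-1)|\bigr)\,dk\le\frac{2e}3\,I ,
\]
by Cauchy--Schwarz and $e^{-|k|}\le e\cdot e^{-|k\pm1|}$. As $e<3$, the total is nonpositive, and \eqref{flow} is divisible. Rescaling $l$ and $x$ gives the same example with $\mu\propto e^{-2\sigma|k|}dk$ for any $\sigma>0$.

For detectors outside the scope of Theorem \ref{thm:rigid}, we have not tried to parametrize all the solutions of \eqref{criterion}.

\appendix
\section*{Appendices}
\addcontentsline{toc}{section}{Appendices}

\section{Proof of Lemmas \ref{lem:commute} and \ref{lem:path}}\label{app:A}

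\begin{proof}[Proof of Lemma \ref{lem:commute}]
Fix $t$. Let $P$ be any projection commuting with $A$, and put $Z=2P-1$. For Hermitian trace-class $X$,
\[
|\Tr(ZX)|=|\Tr(Z\Phi_1(X))|\le\|\Phi_1(X)\|_1\le\|\Phi_t(X)\|_1 .
\]
By the Hahn--Banach theorem, there is a Hermitian $V$ with $\|V\|\le1$ and $\Tr(V\Phi_t(X))=\Tr(ZX)$ for all such $X$. That is,
\[
Z=\int V_k\,\mu(dk),\qquad V_k=e^{-ikA_t}Ve^{ikA_t}.
\]
If $\xi$ is a unit vector with $Z\xi=\pm\xi$, then $\langle\xi,V_k\xi\rangle$ is continuous in $k$, lies in $[-1,1]$, and averages to $\pm1$. So $V_k\xi=\pm\xi$ for every $k\in\supp\mu$. Hence $V_k=Z$ for all such $k$, and $Z$ commutes with $e^{i(k-k')A_t}$ for $k,k'\in\supp\mu$.

The $k$ for which $e^{ikA_t}$ commutes with $Z$ therefore form an uncountable closed subgroup of $\R$, which must be $\R$. Since $P$ was arbitrary, the spectral projections of $A_t$ lie in the double commutant of $A$. By von Neumann's theorem, $A_t=a_t(A)$ for a Borel function $a_t$.

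Next, choose a unit vector $\Omega$ whose spectral measure $m$ has the same null sets as the projection-valued measure of $A$. Then $\supp m=\Sigma$. For $x\in\Sigma$, let $\xi_x^\delta$ be the normalized projection of $\Omega$ onto the spectral interval $[x-\delta,x+\delta]$. Call $x$ \emph{regular} for $t$ if, for all $k$,
\[
\bigl\|\bigl(e^{ikA_t}-e^{ika_t(x)}\bigr)\xi_x^\delta\bigr\|\to0\qquad(\delta\to0).
\]
By the Lebesgue differentiation theorem for $m$, the function $a_t$ is approximately continuous at $m$-almost every point, and such points are regular. Let $F$ be a finite set of regular points, and put $X^\delta=\sum_{x,y\in F}X_{xy}|\xi^\delta_x\rangle\langle\xi^\delta_y|$. The $\xi_x^\delta$ are orthonormal for small $\delta$, so \eqref{channel} and dominated convergence give
\begin{equation}\label{sample}
\|\Phi_t(X^\delta)\|_1\to\|\varphi_t\circ X\|_1 .
\end{equation}
Every point is regular for $t=1$. Taking two points and an off-diagonal $X$, we obtain
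\[
\bigl|\varphi\bigl(a_t(x)-a_t(y)\bigr)\bigr|\ge|\varphi(x-y)|
\]
for regular $x,y$. By \eqref{detect}, $a_t$ is uniformly continuous on this dense set of full measure, with a modulus independent of $t$. Replace $a_t$ by its continuous extension to $\Sigma$. Now every point is regular for every $t$, and \eqref{sample} transfers contractivity to every finite $F\subset\Sigma$.

Finally, as $s\to t$,
\[
\int\varphi(a_t-a_s)\,dm=\int\bigl\langle\Omega,e^{ikA_t}e^{-ikA_s}\Omega\bigr\rangle\,\mu(dk)\to1 .
\]
So $a_s\to a_t$ in $m$-measure. Together with equicontinuity and $\supp m=\Sigma$, this gives joint continuity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Matrices $X$ supported on two points show that $|\varphi_t(x,y)|$ is nonincreasing in $t$. Suppose that $\varphi_s$ has no zero entry, and take $X=1/\varphi_s$, entrywise. Then $\varphi_s\circ X$ has trace norm $|F|$. For $t\ge s$, the Hermitian matrix $\varphi_t/\varphi_s$ therefore has trace $|F|$ and trace norm at most $|F|$. Hence it is positive.

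(i) Suppose that $t$ is the first time at which an entry vanishes. For $s<t$, the matrix $\varphi_t/\varphi_s$ is the Gram matrix of a family of unit vectors. For adjacent $x,y$ we have $|\varphi_t(x,y)|\ge|\varphi(x-y)|\ge\frac12$, so the corresponding entry tends to $1$ as $s\uparrow t$. Adjacent vectors therefore merge, and every entry tends to $1$. But one entry is identically zero.

(ii) By continuity, each $a_t(x)-a_t(y)$ stays in the zero-free interval of $\varphi$ around $0$, where $\psi$ is defined. Partition $[s,t]$ finely, and write the kernel in \eqref{criterion} as the sum of its increments, $K=\sum_jK_j$. Let $G=\sum_jG_j$ be the corresponding kernels \eqref{gram}.

Each $Q=e^{-K_j}$ is positive with unit diagonal, so its Schur complement $Q(x,y)-Q(x,x_0)Q(x_0,y)$ is positive. Dividing by $Q(x,x_0)\overline{Q(y,x_0)}$ shows that the matrix with entries $e^{G_j(x,y)}-1$ is positive. In particular, $G_j(x,x)\ge0$. The $G_j$ are uniformly small for a fine partition, so
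\[
|G_j(x,y)|\le2\,|e^{G_j(x,y)}-1|\le2\max_z\bigl(e^{G_j(z,z)}-1\bigr)\le4\Tr G_j .
\]
Thus the positive matrix $\sum_j(e^{G_j}-1)$ differs from $G$ by $O(\Tr G\cdot\max_j\Tr G_j)$. This tends to zero with the mesh, so $G$ is positive and $K$ is CN.
\end{proof}

\section{Proof of Necessity in Theorem \ref{thm:main}}\label{app:B}

Assume that every finite subset of $\R$ carries a contractive path. By Lemma \ref{lem:path}(i), $\varphi$ has no real zeros. By Lemma \ref{lem:path}(ii) with $s=0$ and $t=1$, $\psi$ is CN. The function $R=\Re\psi$ is continuous, even, positive away from $0$, and tends to infinity. We do not assume that $\psi$ is differentiable, so $\psi'$ denotes a distribution.

If $\psi$ is linear on $(0,\infty)$, then $\psi(u)-\psi(\epsilon u)=(1-\epsilon)\psi(u)$ is CN, and $\mu$ is self-decomposable. From now on we suppose that it is not linear there.

\subsection{Admissible maps}

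Call a continuous real function $g$ on an interval \emph{admissible} if
\[
K_g(x,y)=\psi(x-y)-\psi\bigl(g(x)-g(y)\bigr)
\]
is CN. Admissibility is preserved by adding a constant to $g$, by translating its argument, and by the reflection $g(x)\mapsto-g(-x)$. It implies
\begin{equation}\label{Rcontract}
R\bigl(g(x)-g(y)\bigr)\le R(x-y).
\end{equation}

\begin{lemma}\label{lem:admissible}
For $0<\eta<L$ there is an admissible $g$ on $[-L,L]$ with $g(0)=0$ and $\max|x-g(x)|=\eta$. Every admissible map is $1$-Lipschitz.
\end{lemma}

\begin{proof}
Take a contractive path on the grid $F_j=[-L,L]\cap2^{-j}L\mathbb Z$, normalized by $a_t(0)=0$. The quantity $\max_{F_j}|x-a_t(x)|$ goes continuously from $L$ to $0$. Pick a time at which it equals $\eta$, and let $g_j$ be the piecewise linear extension of that $a_t$. By Lemma \ref{lem:path}(ii), $K_{g_j}$ is CN on $F_j$. So \eqref{Rcontract} holds on $F_j$, and by \eqref{detect} the $g_j$ are equicontinuous. They are also bounded. Any uniform limit of a subsequence has the required properties.

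Now let $g$ be admissible. For $h>0$, put $r_h=\inf\{u>0:R(u)>h\}$. Then $r_h>0$, and $r_h\to0$ as $h\to0$. If $|x-y|\le r_h$, then \eqref{Rcontract} gives $R(g(z)-g(y))\le h$ for all $z$ between $x$ and $y$. By the intermediate value theorem, $|g(x)-g(y)|\le r_h$. Subdividing, we get $|g(x)-g(y)|\le|x-y|+r_h$ for all $x,y$. Let $h\to0$.
\end{proof}

Consequently $w(x)=x-g(x)$ is Lipschitz and nondecreasing. We write $w[J]$ for its increase across an interval $J$. Below, $C$ and $O(\cdot)$ denote bounds which may depend on $\psi$ and on fixed intervals and test functions, but never on $g$.

Suppose that $w$ vanishes at a point of the compact interval $J$. Then $g(J)$ lies in the $|J|$-neighborhood $J'$ of $J$. For $c\in C^1(J)$ and $h$ continuous on $J'$,
\begin{equation}\label{change}
\left|\int_Jc(z)\bigl[h(g(z))-h(z)\bigr]dz\right|\le\bigl(3\|c\|_\infty+\|c'\|_1\bigr)\,\sup_{J'}|h|\;w[J].
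\end{equation}
To see this, let $h_1$ be a primitive of $h$. Almost everywhere,
\[
h\circ g-h=(h_1\circ g-h_1)'+(h\circ g)\,w' .
\]
Integrate the first term by parts, using $|h_1\circ g-h_1|\le\sup|h|\,w[J]$, and use $w'\ge0$ in the second.

Given $y\in J$, normalize $w(y)=0$ and apply \eqref{change} with $c=1$ and $h(z)=R(z-y)$. This gives $\int_J\Re K_g(z,y)\,dz\le Cw[J]$. By the triangle inequality,
\[
\Re K_g(x,y)\le2\Re K_g(z,x)+2\Re K_g(z,y).
\]
Averaging over $z\in J$, we obtain
\begin{equation}\label{pointwise}
\Re K_g(x,y)\le C\,w[J]\qquad(x,y\in J).
\end{equation}

\subsection{A Harnack inequality}

\begin{lemma}\label{lem:harnack}
There are $r,\delta,C>0$ such that, for every admissible $g$,
\[
w[y,y+\delta]\le C\,w[y-r,y],\qquad w[y-\delta,y]\le C\,w[y,y+r],
\]
whenever the intervals involved lie in its domain.
\end{lemma}

\begin{proof}
Since $\psi'$ is not constant on $(0,\infty)$, there are $r>0$ and a complex $c\in C_c^\infty((-r,0))$ with $\int c=0$ such that the smooth function $U=\psi*c$ has $U'(0)=2$. Choose $\delta$ so that $\Re U'\ge1$ on $[-\delta,\delta]$.

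By translation and reflection, it suffices to prove the first inequality with $y=0$ and $g(0)=0$. Put
\[
\alpha=w[0,\delta]=\delta-g(\delta),\qquad\beta=w[-r,0].
\]
Let $G$ be the positive kernel \eqref{gram} built from $K_g$ with $x_0=0$. By \eqref{pointwise}, for $z\in[-r,0]$,
\begin{equation}\label{CS}
|G(\delta,z)|^2\le G(\delta,\delta)\,G(z,z)=4\,\Re K_g(\delta,0)\,\Re K_g(z,0)\le C\alpha\beta .
\end{equation}
On the other hand, \eqref{change} with $h(z)=\psi(g(x)-z)$ gives
\[
\int c(z)K_g(x,z)\,dz=U(x)-U(g(x))+O(\beta)\qquad(x=0,\delta).
\]
Since $\int c=0$ and $g(0)=0$, it follows that
\[
-\int c(z)\,G(\delta,z)\,dz=U(\delta)-U(g(\delta))+O(\beta).
\]
As $g(\delta)\in[-\delta,\delta]$, the real part of $U(\delta)-U(g(\delta))$ is at least $\alpha$. Comparing with \eqref{CS}, we get $\alpha\le C(\sqrt{\alpha\beta}+\beta)$, and hence $\alpha\le C\beta$ with a new constant.
\end{proof}

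Iterating, there is a constant $C_1$ such that, within the domain of $g$,
\begin{equation}\label{iterate}
w[y-r-j\delta,\;y+r+j\delta]\le C_1^{\,j}\;w[y-r,y+r].
\end{equation}

\subsection{Passing to a vector field}

Fix a continuous $\theta$ with $0\le\theta\le1$, equal to $1$ on $[-r,r]$ and supported in $[-r-1,r+1]$. For a positive Radon measure $m$ on $\R$, write $m_\theta(y)=\int\theta(x-y)\,m(dx)$, and let $v$ be a distribution function of $m$. We consider two conditions on $m$:
\begin{align}
&m_\theta(y')\le C_2\,m_\theta(y)&&\text{whenever }|y-y'|\le1,\label{cone1}\\
&\Re\int\overline c\,v\,(\psi*c)'\,dx\le0&&\text{for all }c\in C_c^\infty(\R)\text{ with }\textstyle\int c=0.\label{cone2}
\end{align}
Here $C_2=C_1^{\,j}$, for a fixed $j$ with $j\delta\ge2$.

Because $\psi(-u)=\overline{\psi(u)}$, the function $\Re\bigl(\overline c\,(\psi*c)'\bigr)$ has integral zero. So it equals $-\zeta_c'$ for some $\zeta_c\in C_c^\infty$, and \eqref{cone2} reads $\int\zeta_c\,dm\le0$. The two conditions therefore define a convex, translation-invariant cone $\mathcal C$, which is closed in the vague topology.

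\begin{lemma}\label{lem:exp}
The cone $\mathcal C$ contains $e^{2\gamma x}dx$ for some real $\gamma$.
\end{lemma}

\begin{proof}
We first show that $\mathcal C\neq\{0\}$. Take $g_N$ from Lemma \ref{lem:admissible}, with $L=r+N\delta$ and $\eta=\delta/N$. Put $\beta_N=\int\theta\,dw_N$. Since $w_N$ is not constant, \eqref{iterate} gives $\beta_N>0$. Also $\beta_N\le2\delta/N$. By \eqref{iterate}, the measures $dw_N/\beta_N$ are uniformly bounded on each compact set. A subsequence converges vaguely to a measure $m$ with $m_\theta(0)=1$, and \eqref{iterate} gives \eqref{cone1}.

To check \eqref{cone2}, consider the Hermitian form
\[
\langle c_1,c_2\rangle=-\iint\psi(x-y)\,\overline{c_1}(dx)\,c_2(dy)
\]
on compactly supported complex measures of total mass zero. It is positive semidefinite because $\psi$ is CN. Admissibility says that the push-forward $g_*c$ satisfies $\langle g_*c,g_*c\rangle\le\langle c,c\rangle$. By Cauchy--Schwarz, $\Re\langle g_*c,c\rangle\le\langle c,c\rangle$. For $c$ as in \eqref{cone2}, $U=\psi*c$ and large $N$, this reads
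\[
\Re\int\overline{c(x)}\,\bigl[U(x)-U(x-w_N(x))\bigr]dx\le0 .
\]
The function $U$ is smooth, and $w_N=O(\beta_N)$ on $\supp c$. Taylor's theorem gives $\int\zeta_c\,dw_N\le O(\beta_N^2)$. Dividing by $\beta_N$ and passing to the limit proves \eqref{cone2}.

Next we use a device familiar from the theory of positive harmonic functions on groups. The set $\{m\in\mathcal C:m_\theta(0)=1\}$ is nonempty and convex. By \eqref{cone1} it is vaguely compact, and
\[
m\mapsto m(\,\cdot+1)/m_\theta(1)
\]
maps it continuously into itself. The Schauder--Tychonoff theorem gives a fixed point, which satisfies $m(\,\cdot+1)=e^{2\gamma}m$ for some real $\gamma$. The measure
\[
\overline m=\int_0^1e^{-2\gamma s}\,m(\,\cdot+s)\,ds
\]
is a nonzero element of $\mathcal C$. The integrand is periodic in $s$, so $\overline m(\,\cdot+s)=e^{2\gamma s}\overline m$ for every $s$. Hence $\overline m$ is a positive multiple of $e^{2\gamma x}dx$.
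\end{proof}

For smooth $v$, symmetrizing \eqref{cone2} in $x$ and $y$ gives
\begin{equation}\label{field}
\iint\overline{c(x)}\,c(y)\,\psi'(x-y)\bigl(v(x)-v(y)\bigr)\,dx\,dy\le0,
\end{equation}
in the sense of distributions. This is a conditional analogue of the positivity of the commutator $i[f(P),g(Q)]$ in the Howland--Kato problem \cite{HK}, though we use no results from that subject.

\subsection{From exponential to linear}

We claim that $\chi=u\psi'$ is a CN distribution, meaning that
\begin{equation}\label{chiCN}
\iint\overline{c(x)}\,c(y)\,\chi(x-y)\,dx\,dy\le0\qquad\text{for all }c\in C_c^\infty\text{ with }\textstyle\int c=0 .
\end{equation}
If $\gamma=0$ in Lemma \ref{lem:exp}, this is \eqref{field}. Otherwise $v=e^{2\gamma x}/2\gamma$, and
\[
\psi'(x-y)\bigl(v(x)-v(y)\bigr)=e^{\gamma(x+y)}S(x-y),\qquad S(u)=\psi'(u)\,\frac{\sinh\gamma u}{\gamma}.
\]
For arbitrary $h\in C_c^\infty$, insert $c=(e^{-\gamma x}h)'$ in \eqref{field}. Since $e^{\gamma x}c=h'-\gamma h$, integration by parts gives
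\[
\iint\overline{h(x)}\,h(y)\,\bigl[(\gamma^2-\partial^2)S\bigr](x-y)\,dx\,dy\le0 .
\]
The Bochner--Schwartz theorem \cite{GV} says that a positive definite distribution is the Fourier transform of a positive tempered measure. So $-(\gamma^2-\partial^2)S=\int e^{iku}\tau(dk)$ for such a measure $\tau$. Define the tempered distribution
\[
T(u)=\int\frac{e^{iku}}{\gamma^2+k^2}\,\tau(dk).
\]
Then $(\gamma^2-\partial^2)(S+T)=0$. Both $S$ and $T$ are conjugated by $u\mapsto-u$, so $S+T=p\cosh\gamma u+iq\sinh\gamma u$ with $p,q$ real. Multiplying by $\gamma u/\sinh\gamma u$, we obtain
\begin{equation}\label{decompose}
\chi(u)=p\,\gamma u\coth\gamma u+iq\gamma u-\frac{\gamma u}{\sinh\gamma u}\,T(u).
\end{equation}

The function $\gamma u/\sinh\gamma u$ is a Schwartz function with positive Fourier transform. Its product with $T$ is therefore positive definite, and the last term of \eqref{decompose}, with its sign, is CN. The middle term contributes zero to \eqref{chiCN}. By \eqref{coth}, the first term is CN provided $p\ge0$.

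To see that $p\ge0$, divide \eqref{decompose} by $u$ on $u>0$, and convolve with a nonnegative test function $h$ of integral one. Since $T$ is tempered, the last term decays exponentially, and so $(R*h)'(u)\to p|\gamma|$ as $u\to+\infty$. But $R\ge0$, so $p\ge0$. This proves \eqref{chiCN}.

Finally, for $c$ as in \eqref{chiCN} and $\epsilon>0$,
\[
\epsilon\frac{d}{d\epsilon}\iint\overline{c(x)}\,c(y)\,\psi\bigl(\epsilon(x-y)\bigr)\,dx\,dy=\iint\overline{c(x)}\,c(y)\,\chi\bigl(\epsilon(x-y)\bigr)\,dx\,dy\le0 .
\]
Integrating from $\epsilon$ to $1$ shows that $\psi(u)-\psi(\epsilon u)$ is CN as a distribution. Being continuous, it is CN as a function. Hence $\mu$ is self-decomposable.\qed

\section{Proof of Theorem \ref{thm:rigid}}\label{app:C}

Sufficiency is part of Theorem \ref{thm:main}. For necessity we use analytic continuation, in the spirit of the Cram\'er--Raikov theory of factors of characteristic functions \cite{Lukacs}. Let $A_t=a_t(A)$ be contractive, and shift $A$ so that $0$ is an accumulation point of $\Sigma$. By assumption, $\varphi$ is entire.

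\subsection{Infinite divisibility}

By Lemmas \ref{lem:commute} and \ref{lem:path}, $\psi(x-y)$ is CN on $\Sigma_0=\Sigma\cap[-\delta_0/2,\delta_0/2]$. For a positive integer $N$, the function $h=e^{-\psi/N}$ is analytic near $0$, and $h(x-y)$ is positive on $\Sigma_0$. Take divided differences in $x$ and in $y$, at points of $\Sigma_0$ tending to $0$. In the limit, the real numbers $m_j=i^{-j}h^{(j)}(0)$ form a positive Hankel matrix $(m_{j+l})$.

By Hamburger's theorem, the $m_j$ are the moments of a probability measure. Since $|m_j|\le C^jj!$, its characteristic function is analytic in a strip around $\R$, and equals $h$ near $0$. Its $N$th power therefore equals $\varphi$ on $\R$. So $\mu$ is infinitely divisible, $\varphi$ has no real zeros, and \eqref{criterion} holds on all of $\Sigma$.

An infinitely divisible distribution has the same exponential moments as the tail of its L\'evy measure \cite[Theorem 25.3]{Sato}. Differentiating the L\'evy--Khintchine formula for $\psi$ thus gives
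\[
\psi''(u)=\int e^{iku}M(dk),\qquad R(u)=\Re\psi(u)=\int\frac{1-\cos ku}{k^2}\,M(dk),
\]
where $M$ is a finite positive measure with all exponential moments. As $R$ is unbounded, $0\in\supp M$.

\subsection{Analytic continuation}

Fix $t$ and put $g=a_t-a_t(0)$. The vectors
\[
E_z(k)=\int_0^ze^{iks}\,ds
\]
form an entire function of $z$ with values in $L^2(M)$. For real $x,y$,
\[
\int E_x\overline{E_y}\,dM=\psi(x)+\psi(-y)-\psi(x-y).
\]
By \eqref{criterion} and \eqref{gram}, the assignment $E_x\mapsto E_{g(x)}$, $x\in\Sigma$, extends to a linear contraction $T$ from the closed span of these $E_x$ into $L^2(M)$. This span contains every $E_z$, because a vector orthogonal to $E_x$ for all $x\in\Sigma$ is orthogonal to all $E_z$ by the identity theorem.

Write $TE_z=\sum_jY_jz^j$, where $\sum_j\|Y_j\|\,r^j<\infty$ for every $r$. For $M$-almost every $k$, the function $Y(z,k)=\sum_jY_j(k)z^j$ is entire in $z$, and
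\[
Y(x,k)=E_{g(x)}(k)\qquad(x\in\Sigma).
\]
This holds first on a countable dense subset of $\Sigma$, and then on $\Sigma$ by continuity. Call such $k$ \emph{good}.

We claim that there is an entire function $\tilde g$ which equals $g$ on $\Sigma$ near $0$. If $M$ has an atom at $0$, take $\tilde g(z)=Y(z,0)$. Otherwise there are arbitrarily small good $k\ne0$. For each of them,
\[
\frac1{ik}\log\bigl(1+ikY(z,k)\bigr)
\]
is analytic near $z=0$ and equals $g$ on $\Sigma$ there. This germ is therefore independent of $k$. Its derivative, $\partial_zY/(1+ikY)$, is meromorphic in the whole plane, and any pole has a residue of modulus at least $1/|k|$. Letting $k\to0$ shows that there are no poles, which proves the claim.

By the identity theorem, $\tilde g$ is real on $\R$, and $Y(z,k)=E_{\tilde g(z)}(k)$ for all $z$ and all good $k$. Thus
\begin{equation}\label{TE}
TE_z=E_{\tilde g(z)}\qquad(z\in\mathbb C).
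\end{equation}
For real arguments, $\|E_x-E_y\|^2=2R(x-y)$, which vanishes only if $x=y$. So $\tilde g=g$ on all of $\Sigma$.

\subsection{Linearity}

Put $W(y)=\bigl(\int e^{-2ky}M(dk)\bigr)^{1/2}>0$. Differentiating \eqref{TE} and using $\|T\|\le1$, we get
\[
|\tilde g'(z)|\;W\bigl(\Im\tilde g(z)\bigr)\le W(\Im z).
\]
Integrating upward from the real axis gives $\int_0^{\Im\tilde g(z)}W\le\int_0^{\Im z}W$ for $\Im z\ge0$. So the entire function $z-\tilde g(z)=\sum_jh_jz^j$, whose coefficients are real, has nonnegative imaginary part in the upper half-plane. Since $|\sin j\vartheta|\le j\sin\vartheta$ on $[0,\pi]$, its sine coefficients on the circle of radius $r$ satisfy
\[
|h_j|\,r^j\le j\,h_1r\qquad\text{for every }r>0 .
\]
Hence $h_j=0$ for $j\ge2$, and $\tilde g(z)=\epsilon(t)z$.

We have shown that $A_t=\lambda(t)+\epsilon(t)A$. The function $\epsilon$ is continuous, with $\epsilon(0)=0$ and $\epsilon(1)=1$, so it takes every value in $(0,1)$. Since \eqref{TE} holds for all real $z$ and $T$ is a contraction, \eqref{gram} shows that $\psi(u)-\psi(\epsilon(t)u)$ is CN on the whole line. Therefore $\mu$ is self-decomposable.

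Finally, $R''(0)=M(\R)>0$, so $R$ is strictly increasing just to the right of $0$. By \eqref{criterion}, $R(\epsilon(t)x)$ is nondecreasing in $t$ for each $x\in\Sigma$. Taking $x\ne0$ small shows that $|\epsilon|$ is nondecreasing. By continuity and $\epsilon(1)=1$, so is $\epsilon$.\qed

\end{document}
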